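\documentclass{article}
\usepackage{natbib}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}

\providecommand{\keywords}[1]{\textbf{\textit{Keywords:}} #1}
\providecommand{\subclass}[1]{\textbf{\textit{AMS subject classification:}} #1}
\def\Z{\mathbb Z}
\def\s{\sigma}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The distance and the diameter in the two-region inversion model of circular genomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the two-region inversion model, a circular genome evolves by exchanging neighbouring regions and is observed only up to rotation and reflection. Egri-Nagy, Gebhardt, Tanaka and Francis found a necessary condition for a lift of a genome to the affine symmetric group to be shortest, and used it to compute distances in cubic time. We give a necessary and sufficient condition, and an exact formula for the distance. The formula shows that computing the distance is equivalent, up to linear time, to counting the inverted pairs of a single permutation. We then find the greatest distance between two genomes with $n$ regions. It is $\lfloor (n-2)(2n+1)/12\rfloor$ for every even $n\ge4$, and $\lfloor (n-1)(2n-1)/12\rfloor$ for every sufficiently large odd $n$. The second formula is an upper bound for all odd $n\ge 3$, but is not attained for $n=11$.
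\end{abstract}

\keywords{inversion distance, circular permutation, affine symmetric group, diameter, toroidal queens}

\subclass{05A05, 20B40, 05C70, 92D15, 68R05}

\tableofcontents

\section{Introduction}

The order of the conserved regions on a bacterial chromosome changes through inversions, and the least number of inversions separating two chromosomes serves as an estimate of their evolutionary distance. Motivated by evidence that short inversions are favoured, \citet{EGTF} studied the model in which an inversion exchanges two neighbouring regions. A chromosome has no preferred starting point or direction, so an arrangement of $n$ regions can be read in $2n$ frames of reference. Their main theorem says that a shortest balanced lift of an arrangement to the affine symmetric group moves each region by the least possible amount. The converse is false, and the theorem does not identify the best frame. Their algorithm therefore evaluates a quadratic-time length formula in every frame.

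Several related problems have been solved. For a single fixed frame, \citet{Jerrum} characterised the shortest sorting sequences, and \citet{ZBSY} proved that the diameter is $\lfloor n^2/4\rfloor$. When rotations are free but reflections are not, \citet{AAR} proved that the diameter is $\lfloor (n-1)^2/4\rfloor$. A polynomial algorithm for oriented regions was given by \citet{GBD}. We know of no earlier formula that dispenses with the search over frames, and no determination, even asymptotically, of the diameter when reflections are also free.

In this paper we address both questions. After fixing notation (Section~\ref{s:model}), we show that the shortest lifts are exactly those whose displacements have least variance (Theorem~\ref{t:formula}). This yields the formula
\[
 n\,d^+(\pi)=T(\pi)+\min_{c}\sum_{i}\|\pi(i)-i-c\|^2
\]
for the distance $d^+$ up to rotation, where $T(\pi)$ counts the triples whose cyclic orientation is reversed and $\|\cdot\|$ is circular distance. The formula gives an upper bound for the diameter $D(n)$ of the model, and Section~\ref{s:diameter} is devoted to showing that the bound is attained. The outcome (Theorems~\ref{t:even} and~\ref{t:odd}) is
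\[
 D(n)=\begin{cases}
 \left\lfloor (n-2)(2n+1)/12\right\rfloor&\text{for all even $n\ge4$,}\\[2pt]
 \left\lfloor (n-1)(2n-1)/12\right\rfloor&\text{for all sufficiently large odd $n$.}
 \end{cases}
\]
The even case is settled by explicit arrangements. The odd case requires solutions of the toroidal queens problem with an additional exact constraint, which we obtain by absorption. Some restriction on odd $n$ is necessary, since $D(11)=16$ (Proposition~\ref{p:eleven}). Finally, in Section~\ref{s:implementation} we compute the distance in time $O(n\sqrt{\log n})$, and show that it has the same complexity as counting inverted pairs.

\section{The two-region inversion model}\label{s:model}

Let $n\ge3$ and $\Z_n=\Z/n\Z$. An \emph{arrangement} is a bijection $\pi:\Z_n\to\Z_n$, where $\pi(i)$ is the region in position $i$. An inversion replaces $\pi$ by $\pi\circ s_i$, where $s_i$ exchanges $i$ and $i+1$. Let $d^+(\pi)$ be the least number of inversions that turn $\pi$ into a rotation $x\mapsto x+c$. Allowing the reflections $x\mapsto c-x$ as targets as well gives the \emph{distance} and the \emph{diameter}
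\[
 d(\pi)=\min\{d^+(\pi),\,d^+(-\pi)\},\qquad D(n)=\max_\pi d(\pi).
\]
The distance between two genomes is obtained by numbering the regions in the order of one of them.

A \emph{lift} of $\pi$ is a bijection $\s:\Z\to\Z$ that satisfies $\s(i+n)=\s(i)+n$ and reduces to $\pi$ modulo $n$. The lifts of all arrangements form the extended affine symmetric group, which is generated by the shift $\tau(i)=i+1$ and the periodic transpositions $\tilde s_i$. The \emph{length} $\ell(\s)$ is the least $k$ such that $\s=\tau^c\tilde s_{i_1}\cdots\tilde s_{i_k}$, with products denoting composition. Words can be both lifted and projected, so $d^+(\pi)$ is the least length of a lift of $\pi$. We call a lift of this length \emph{shortest}.

For $i\not\equiv j\pmod n$ define the \emph{crossing number}
\[
 \kappa_{i,j}(\s)=\left\lfloor\frac{\s(j)-\s(i)}{n}\right\rfloor-\left\lfloor\frac{j-i}{n}\right\rfloor .
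\]
It depends only on $i$ and $j$ modulo $n$, and $\kappa_{j,i}=-\kappa_{i,j}$.

\begin{theorem}[{\citealp[Lemma 4.2.2]{Shi}}]\label{t:shi}
We have $\ell(\s)=\sum_{1\le i<j\le n}|\kappa_{i,j}(\s)|$.
\end{theorem}

\section{The distance problem}\label{s:distance}

Our approach is to replace the absolute values in Theorem~\ref{t:shi} by squares. The resulting sum can be evaluated exactly (Section~\ref{s:identity}), and it turns out to have the same minimisers as the length (Section~\ref{s:shortest}).

\subsection{Squared crossing numbers}\label{s:identity}

\begin{definition}
Let $\s$ be a lift of $\pi$. Its \textbf{winding number} is the integer $\omega(\s)=\frac1n\sum_{i=1}^n(\s(i)-i)$, and we put
\[
 V(\s)=\sum_{i=1}^n\big(\s(i)-i-\omega(\s)\big)^2,\qquad
 Q(\s)=\sum_{1\le i<j\le n}\kappa_{i,j}(\s)^2 .
\]
We write $T(\pi)$ for the number of three-element subsets of $\Z_n$ whose cyclic orientation is reversed by $\pi$.
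\end{definition}

Note that $Q(\s)\ge\ell(\s)$ and that $T(\pi)+T(-\pi)=\binom n3$. The count $T$ underlies the circular rank correlation of \citet{FL}. For ordinary permutations, the next lemma is the identity behind the inequality of \citet{Daniels} between the Kendall and Spearman coefficients; see also \citet{Monjardet}. Sums of squared displacements of affine permutations appear in \citet{ZBSY} and \citet{CGJL}.

\begin{lemma}\label{l:identity}
Every lift $\s$ of $\pi$ satisfies $nQ(\s)=T(\pi)+V(\s)$. Moreover,
\begin{equation}\label{e:step}
 Q(\s\tilde s_i)=Q(\s)+2\left\lfloor\frac{\s(i+1)-\s(i)}{n}\right\rfloor+1 .
\end{equation}
\end{lemma}

\begin{proof}
The quantities $Q$, $T$ and $V$ vanish at the identity and are unchanged when $\s$ is replaced by $\s\tau$. As $\tau$ and $\tilde s_1$ generate the group, it suffices to examine the passage from $\s$ to $\s\tilde s_1$. Write $\s(2)-\s(1)=qn+r$ with $0<r<n$.

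For $3\le k\le n$ the numbers $\kappa_{1,k}$ and $\kappa_{2,k}$ are exchanged, while $\kappa_{1,2}$ changes from $q$ to $-q-1$. So $Q$ increases by $2q+1$, which gives \eqref{e:step}. Expanding the two affected squares shows that $V$ increases by $2(qn+r)$. Of the triples $\{1,2,k\}$, exactly $r-1$ are reversed beforehand and $n-1-r$ afterwards. The number of other reversed triples does not change, so $T$ increases by $n-2r$. Thus both sides of the identity increase by $n(2q+1)$.
\end{proof}

Represent $\Z_n$ by any $n$ consecutive integers, and let $\inv(\pi)$ be the number of pairs $i<j$ with $\pi(i)>\pi(j)$. The lift that preserves this window has crossing numbers in $\{0,\pm1\}$, and the lemma gives
\begin{equation}\label{e:window}
 T(\pi)=n\inv(\pi)-\sum_i(\pi(i)-i)^2 .
\end{equation}

\subsection{Characterising the shortest lifts}\label{s:shortest}

\begin{lemma}\label{l:close}
If $\s$ minimises $V$ among the lifts of $\pi$, then $|\s(i)-i-\omega(\s)|\le (n-1)/2$ and $Q(\s\tilde s_i)\le Q(\s)+1$ for all $i$.
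\end{lemma}

\begin{proof}
Put $\delta_i=\s(i)-i-\omega(\s)$. Adding $\pm n$ to $\s$ on the residue class of $i$ changes $V$ by $n(n-1\pm2\delta_i)$, which proves the first claim. Hence $\s(i+1)-\s(i)=1+\delta_{i+1}-\delta_i\le n$. Equality is impossible because $\pi$ is injective, so the second claim follows from \eqref{e:step}.
\end{proof}

\begin{proposition}\label{p:same}
A lift of $\pi$ is shortest if and only if it minimises $V$. For such a lift, $\ell(\s)=Q(\s)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:identity}, minimising $V$ is the same as minimising $Q$. We show by induction on $\ell(\s)$ that a shortest lift $\s$ of any arrangement has $Q(\s)=\ell(\s)$. Since $Q\ge\ell$ on all lifts, this implies that $\s$ minimises $Q$.

The claim is clear for length zero. Otherwise write $\s=\s'\tilde s_i$ with $\ell(\s')=\ell(\s)-1$. Then $\s'$ is a shortest lift of its own arrangement, since a shorter one would give a shorter lift of $\pi$. By induction $Q(\s')=\ell(\s')$ and $\s'$ minimises $V$. Lemma~\ref{l:close} now gives $Q(\s)\le\ell(\s')+1=\ell(\s)$, as required.

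The minimum of $Q$ is therefore $d^+(\pi)$. Any lift attaining it has $\ell\le Q=d^+(\pi)$, and so is shortest.
\end{proof}

Let $\|u\|$ be the distance from $u$ to the nearest multiple of $n$, and define
\[
 F_\pi(c)=\sum_{i\in\Z_n}\|\pi(i)-i-c\|^2\qquad(c\in\Z).
\]

\begin{theorem}\label{t:formula}
For every arrangement $\pi$,
\begin{equation}\label{e:formula}
 n\,d^+(\pi)=T(\pi)+\min_c F_\pi(c).
\end{equation}
A lift $\s$ is shortest if and only if $\omega(\s)$ minimises $F_\pi$ and $|\s(i)-i-\omega(\s)|\le n/2$ for all $i$. For each integer $c$ minimising $F_\pi$ there is exactly one shortest lift with winding number $c$, obtained by taking $\s(i)$ to be the representative of $\pi(i)$ nearest to $i+c$.
\end{theorem}

\begin{proof}
Every lift satisfies $V(\s)\ge F_\pi(\omega(\s))$, with equality exactly when $|\s(i)-i-\omega(\s)|\le n/2$ for all $i$. On the other hand, if $\s_c(i)$ is a representative of $\pi(i)$ nearest to $i+c$, then $V(\s_c)=F_\pi(c)-n(\omega(\s_c)-c)^2$. Hence $\min V=\min F_\pi$, and $\omega(\s_c)=c$ whenever $c$ minimises $F_\pi$. Now apply Proposition~\ref{p:same} and Lemma~\ref{l:identity}. Uniqueness follows from Lemma~\ref{l:close}, which excludes ties.
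\end{proof}

The main theorem of \citet{EGTF} is the necessity of $|\s(i)-i|\le n/2$ when $\omega(\s)=0$. That condition alone is not sufficient. The lift $[4,5,3,1,2,6,7]$ satisfies it and has length $8$, but $F_\pi(0)=36$ and $F_\pi(3)=29$, so there is a lift of length $7$.

We record how $F_\pi$ depends on the multiplicities $\mu(u)=|\{i:\pi(i)-i=u\}|$, $u\in\Z_n$. Taking the second difference of each summand gives
\begin{equation}\label{e:second}
 F_\pi(c+1)-2F_\pi(c)+F_\pi(c-1)=2n-n\mu(c+\lfloor n/2\rfloor)-n\mu(c+\lceil n/2\rceil).
\end{equation}
The mean of $F_\pi$ over a period is $\sum_{u\in\Z_n}\|u\|^2$, which equals $n(n^2-1)/12$ for odd $n$ and $n(n^2+2)/12$ for even $n$.

\section{The diameter problem}\label{s:diameter}

In this section we bound $D(n)$ from above (Section~\ref{s:upper}) and then construct arrangements that meet the bound. An extremal arrangement should have about half of its triples reversed, and its displacements should be spread evenly round the circle. For even $n$ we achieve the first property by a glide reflection (Section~\ref{s:even}). For odd $n$ we use a quarter turn, which leads to a matching problem (Sections~\ref{s:hyper} and~\ref{s:absorb}). We then correct the remaining error by local exchanges (Section~\ref{s:odd}).

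\subsection{The upper bound}\label{s:upper}

Put
\[
 \beta_n=\frac{(n-1)(2n-1)}{6}\quad(n\text{ odd}),\qquad
 \beta_n=\frac{(n-2)(2n+1)}{6}\quad(n\text{ even}).
\]

\begin{proposition}\label{p:upper}
Every arrangement satisfies $d^+(\pi)+d^+(-\pi)\le\beta_n$. Hence $D(n)\le\lfloor\beta_n/2\rfloor$.
\end{proposition}

\begin{proof}
For odd $n$, averaging gives $\min F_\pi\le n(n^2-1)/12$. For even $n$, let $\delta_i\in(-n/2,n/2]$ represent $\pi(i)-i-c$. Then $\sum_i\delta_i\equiv0\pmod n$, so $F_\pi(c+1)-F_\pi(c)=n-2\sum_i\delta_i$ is an odd multiple of $n$. The minimum of $F_\pi$ is therefore at least $n/2$ below its mean, giving $\min F_\pi\le n(n^2-4)/12$. Now add \eqref{e:formula} for $\pi$ and $-\pi$, using $T(\pi)+T(-\pi)=\binom n3$.
\end{proof}

The same estimates, with $T(\pi)\le\binom n3$, give $d^+(\pi)\le\lfloor(n-1)^2/4\rfloor$, with equality for reflections. This recovers the theorem of \citet{AAR}.

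For odd $n$, equation \eqref{e:second} shows that $F_\pi$ is constant exactly when $\mu\equiv1$. So $d^+(\pi)+d^+(-\pi)=\beta_n$ exactly when both $\pi(x)-x$ and $\pi(x)+x$ are bijections, that is, when $\pi$ solves the \emph{toroidal queens problem}. Also, rotations are even permutations when $n$ is odd, so
\begin{equation}\label{e:sign}
 \operatorname{sgn}\pi=(-1)^{d^+(\pi)}\qquad(n\text{ odd}).
\end{equation}

\begin{proposition}\label{p:eleven}
We have $D(11)=16$, whereas $\lfloor\beta_{11}/2\rfloor=17$.
\end{proposition}

\begin{proof}
Here $\beta_{11}=35$, and $d^+(\pi)+d^+(-\pi)$ is odd by \eqref{e:sign}. If $d(\pi)\ge17$, the sum is therefore $35$ and $\pi$ solves the toroidal queens problem. That problem has exactly $88$ solutions for $n=11$ \citep{RVZ}, so these are the maps $x\mapsto\lambda x+c$ with $2\le\lambda\le9$. Since $d$ is unchanged when $\lambda$ is negated or inverted, only $\lambda=2,3$ need be considered. In the window $0,\dots,10$, these have $15$ and $18$ inverted pairs, and their sums of squared displacements are $110$ and $132$. By \eqref{e:window} and \eqref{e:formula}, the pairs $(d^+(\pi),d^+(-\pi))$ are $(15,20)$ and $(16,19)$.
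\end{proof}

\subsection{An even number of regions}\label{s:even}

Let $n=2m$. The following lemma reduces the problem to checking a pattern of multiplicities.

\begin{lemma}\label{l:glide}
Suppose that $\pi(x+m)=b-\pi(x)$ for some $b$ and all $x$. Let $\mu$ count the values of $\pi(x)-x$, or those of $x-\pi(x)$. Suppose that $h:\Z_n\to\Z$ has minimum $0$ and mean $\bar h<3/2$, and satisfies
\[
 h(u+1)-2h(u)+h(u-1)=2-2\mu(u).
\]
Then $d(\pi)=\lfloor\beta_n/2\rfloor$.
\end{lemma}

\begin{proof}
The arrangements $\pi$ and $-\pi$ differ only by rotations of the positions and of the regions. So $d(\pi)=d^+(\pi)$ and $T(\pi)=\frac12\binom n3$. Two functions on $\Z_n$ with the same second differences differ by a constant. By \eqref{e:second}, $F_\pi/n$ therefore agrees with $h$ up to an additive constant and a translation or reflection of the argument. Thus $\min F_\pi/n=(n^2+2)/12-\bar h$, and \eqref{e:formula} gives
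\[
 d(\pi)=\tfrac12\beta_n+\tfrac12-\bar h>\tfrac12\beta_n-1 .
\]
The claim follows from Proposition~\ref{p:upper}.
\end{proof}

\begin{theorem}\label{t:even}
For every even $n\ge4$, we have $D(n)=\lfloor(n-2)(2n+1)/12\rfloor$.
\end{theorem}

\begin{proof}
We verify the hypotheses of Lemma~\ref{l:glide} in three cases.

\emph{Case 1: $3\nmid n$.} For $0\le x<m$ put
\[
 \pi(x)=3x+1,\qquad \pi(x+m)=-3x-2=3(-1-x)+1 .
\]
This is a bijection, and $b=-1$. The differences $2x+1$ cover each odd residue once. If $m$ is odd, so do the remaining differences $-4x-2-m$. Then $\mu$ and $h$ repeat the patterns $(0,2)$ and $(0,1)$, and $\bar h=1/2$. If $m$ is even, the remaining differences cover one even class modulo $4$ twice. Then, up to translation, $\mu$ and $h$ both repeat $(0,1,2,1)$, and $\bar h=1$.

\emph{Case 2: $12\mid n$.} Let $I$ consist of the even numbers in $[0,m)$ and the odd numbers in $[m,n)$, so that $I+m$ is the complement of $I$. Put $\pi(x)=2x$ for $x\in I$, and $\pi(x)=-1-2x$ otherwise. This is a bijection, and $b=-1$. The differences are $x$ for $x\in I$, and $-1-3x$ for $x\notin I$.

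Let $0\le u<n$ with $u\equiv2\pmod3$. The three solutions of $-1-3x=u$ have the opposite parity to $u$, and exactly one of them lies in the same half of $[0,n)$ as $u$. So the number of solutions outside $I$ is one if $u\in I$, and two otherwise. Hence $\mu(u)=2$ for these $u$, and $\mu$ is the indicator of $I$ elsewhere. With exponents denoting repetition, we obtain
\begin{align*}
 \mu&=(1,0,2,0,1,2)^{n/12}\,(0,1,2,1,0,2)^{n/12},\\
 h&=(1,0,1,0,1,2)^{n/12}\,(1,2,3,2,1,2)^{n/12},
\end{align*}
and $\bar h=4/3$.

\emph{Case 3: $n=6k$ with $k$ odd.} Identify $\Z_n$ with $\Z_2\times\Z_m$, and define a permutation $w$ of $\Z_m$ by
\[
 w(0)=2k,\qquad w(x)=\begin{cases}x-1&1\le x\le k,\\ -x&k<x\le2k,\\ x&2k<x<3k.\end{cases}
\]
With $\iota(0)=1$ and $\iota(x)=0$ otherwise, put
\[
 \pi(\iota(x),x)=(0,-2w(x)),\qquad \pi(\iota(x)+1,x)=(1,2w(x)+1).
\]
This is a bijection, and $b=1$. The two values of $z-\pi(z)$ belonging to $x$ have parity $\iota(x)$, and are congruent modulo $m$ to $x+2w(x)$ and $x-2w(x)-1$.

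On the three ranges of $x\ne0$, these residues are $\{3x-2,1-x\}$, $\{-x,3x-1\}$ and $\{3x,-x-1\}$. The terms containing $3x$ cover $\Z_m\setminus\{0\}$ once. The others cover the intervals $[2k+1,3k]$, $[k,2k-1]$ and $[0,k-2]$. So in $\Z_n$ each even residue occurs twice, except that $k-1$ and $2k$ occur once. The point $x=0$ adds the odd residues $k$ and $2k-1$. We may therefore take $h$ to be the indicator of the even residues plus twice the indicator of $[k,2k-1]$, and $\bar h=5/6$.
\end{proof}

\subsection{Quarter turns and matchings}\label{s:hyper}

For the rest of Section~\ref{s:diameter}, $n=2N+1$ is odd. We identify an arrangement with its graph in $\Z_n^2$. The quarter turn $R(x,y)=(-y,x)$ exchanges reversed and unreversed triples of points, so exactly half of the triples in an $R$-invariant part of an arrangement are reversed. For example, if $\lambda^2=-1$ in $\Z_n$, then $x\mapsto\lambda x$ is an $R$-invariant toroidal solution, and $D(n)=\beta_n/2$. For general $n$ we shall assemble an arrangement from orbits of $R$.

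Introduce vertices $X_a=X_{-a}$ and $Y_a=Y_{-a}$ for $a\in\Z_n$, and let $W$ be the set of the $2N$ vertices with nonzero index. For a point $p=(a,b)$ put
\[
 e(p)=X_a+X_b+Y_{a+b}+Y_{a-b},
\]
in the free abelian group on the vertices. We identify sets of vertices with their sums. Call $p$ \emph{proper} if all four indices are nonzero. The four vertices are then distinct, and we call $e(p)$ an \emph{edge}. The $R$-orbit of $p$ has $\pm a,\pm b$ as its values of $x$ and of $y$, and has $\pm(a+b),\pm(a-b)$ as its values of $x+y$ and of $x-y$. Disjoint edges thus correspond to orbits of mutually non-attacking queens. A set of vertices is \emph{matchable} if it is a disjoint union of edges.

Each vertex of $W$ lies in $N-1$ edges. Two vertices on the same side ($X$ or $Y$) lie in exactly one edge. The vertices $X_a$ and $Y_c$ lie in at most two edges, and in exactly two unless $c\in\{\pm a,\pm2a\}$.

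\begin{definition}
The \textbf{class} is the homomorphism to $(\Z\times\Z\times\Z_n)/\langle(2,2,0)\rangle$ given by
\[
 \cl(X_a)=(1,0,-2a^2),\qquad \cl(Y_a)=(0,1,a^2).
\]
A set of vertices is \textbf{null} if its class is zero.
\end{definition}

Every $e(p)$ has class zero, so matchable sets are null. Our aim is a converse for large sets (Theorem~\ref{t:matching}). From here on $n$ is large, and implied constants are absolute. We begin with signed sums.

Write $L_1,\dots,L_4$ for the linear forms $a$, $b$, $a+b$, $a-b$, and put
\[
 u_1=(0,1),\quad u_2=(1,0),\quad u_3=(1,-1),\quad u_4=(1,1).
\]
Then $u_i$ generates the kernel of $L_i$, and $L_i(u_j)\in\{\pm1,\pm2\}$ is a unit for $j\ne i$. Given $p$ and $t_1,\dots,t_4\in\Z_n$, let $p_I=p+\sum_{j\in I}t_ju_j$. The $i$th vertices of $e(p_I)$ and $e(p_{I\cup\{i\}})$ agree, so
\begin{equation}\label{e:cube}
 \sum_{I\subseteq\{1,2,3,4\}}(-1)^{|I|}e(p_I)=0 .
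\end{equation}

\begin{lemma}\label{l:integral}
A null set $S\subseteq W$ is a signed sum of $O(|S|\log n)$ terms $e(p)$, where the points $p$ need not be proper.
\end{lemma}

\begin{proof}
Write $v\sim v'$ if $v-v'$ is a signed sum of a bounded number of terms $e(p)$, and put $B(a,b)=Y_{a+b}-Y_a-Y_b+Y_0$. Take $p=0$, and restrict the sum in \eqref{e:cube} to $I\subseteq\{1,2,4\}$. Only the third vertices survive, and the three increments $t_jL_3(u_j)$ are arbitrary. This gives
\[
 B(a+a',b)\sim B(a,b)+B(a',b).
\]
As $B$ is symmetric, it follows that $B(2a+\eta,b)\sim B(a,2b)+B(1,\eta b)$ for $\eta\in\{0,1\}$. Running through the binary digits of $a$ converts $B(a,b)$ into $B(1,ab)$ at a cost of $O(\log n)$ terms.

Now $X_a=e(a,0)-X_0-2Y_a$ and $Y_{2a}=Y_0+B(a,a)-B(a,-a)$. At a cost of $O(|S|\log n)$ terms, we can therefore convert $S$ into $\alpha X_0+\alpha'Y_0+B(1,g)$ with $\alpha,\alpha'=O(|S|)$. This has class $(\alpha,\alpha',2g)$, so $\alpha=\alpha'$ is even and $g=0$. It therefore equals $\frac\alpha2e(0,0)$.
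\end{proof}

We next remove all unwanted coincidences from such a sum. The two operations in the proof are modelled on the splitting and elimination steps of \citet{Keevash}. Signed configurations of the kind in \eqref{e:cube} were used for toroidal queens by \citet{BK}.

\begin{lemma}\label{l:absorber}
Let $S\subseteq W$ be null and let $\Phi\subseteq W$, with $|S|\log n+|\Phi|=o(n)$. There is a set $A\subseteq W\setminus(S\cup\Phi)$ of size $O(|S|\log n)$ such that both $A$ and $A\cup S$ are matchable.
\end{lemma}

\begin{proof}
Start with the sum from Lemma~\ref{l:integral}. Each term has four \emph{slots}, which carry the sign of the term and are occupied by its four vertices. We use two operations that preserve the value of the sum.

To \emph{split} a term $\pm e(p)$, replace it by the other fifteen terms of \eqref{e:cube}, with $t_1,\dots,t_4$ free. The $i$th slot of $p$ passes to $p_{\{i\}}$, with the same sign. The other slots form $28$ \emph{new pairs}. The pair $(j,I)$, where $j\notin I\neq\varnothing$, consists of the $j$th slots of $p_I$ and $p_{I\cup\{j\}}$. These have the same vertex and opposite signs.

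To \emph{merge} terms $e(p)$ and $-e(p')$ along two slots with the same vertex, first note that exchanging or negating coordinates of $p'$ only permutes its slots. We may thus assume that both slots are the $i$th, and that $p'=p+t_iu_i$. Replace the two terms by the other fourteen terms of \eqref{e:cube}, with the three remaining parameters free. The two chosen slots disappear. For $j\ne i$, the $j$th slots of $p$ and $p'$ pass to $p_{\{j\}}$ and $p_{\{i,j\}}$, with their signs. The other slots form $25$ new pairs, namely the $(j,I)$ with $j\notin I$ and $I\not\subseteq\{i\}$.

A \emph{round} proceeds as follows. Split every term, so that no two of the original slots belong to the same term. Pair off original slots that have the same vertex and opposite signs, leaving just one positive slot for each vertex of $S$. Then merge along each of these pairs. Afterwards every slot either belongs to a new pair or is one of the $|S|$ remaining slots. The number of terms has grown by a bounded factor.

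The index of a new pair is an affine function of the free parameters, with a unit coefficient. For random parameters it is uniformly distributed, so we can keep the new vertices out of any given set of size $o(n)$. Perform one round in which they avoid $X_0$ and $Y_0$. All points are now proper.

Perform a second round, in which the new vertices avoid $X_0$, $Y_0$, $\Phi$ and all vertices used earlier. We claim that the new pairs created by one operation can also be given distinct vertices. The four vertices of a term being split are distinct. So are the seven vertices of two terms being merged: the terms have opposite signs, and hence come from different splittings.

Let $f$ and $g$ be the indices of two new pairs on the same side. If $f=\pm g$ identically, then setting the free parameters to zero shows that both pairs arise from the same one of these four or seven vertices. Comparing the parameters that occur in $f$ and $g$ then shows that the pairs are equal. Otherwise $f\pm g$ is a nonzero affine function, whose coefficients of the parameters are integers of absolute value at most $4$. It vanishes with probability at most $4/n$, and the claim follows.

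Let $A$ be the set of new vertices of the second round. The negative terms partition $A$, and the positive terms partition $A\cup S$.
\end{proof}

\subsection{Completing a matching}\label{s:absorb}

Lemma~\ref{l:absorber} absorbs one prescribed set. We now construct a set that absorbs every null subset of a reservoir, in the manner of the omni-absorbers of \citet{DP}. The idea is to add up classes in binary, using small sets of vertices as digits.

\begin{lemma}\label{l:class}
Let $\alpha,\alpha'\in\Z$ and $g\in\Z_n$, and put $s=1+|\alpha|+|\alpha'|$. If $\Phi\subseteq W$ and $s+|\Phi|=o(n)$, then $W\setminus\Phi$ contains a set of size $O(s)$ and class $(\alpha,\alpha',g)$.
\end{lemma}

\begin{proof}
Take $|\alpha|$ vertices on the side $X$ and $|\alpha'|$ on the side $Y$, with the appropriate signs. To correct the third coordinate, note that $Y_{t+b+1}-Y_{t+b}-Y_{t+1}+Y_t$ has class $(0,0,2b)$ for every $t$. If $b\notin\{0,\pm1\}$, then almost every $t$ gives four distinct unused vertices outside $\Phi$. Two such expressions can make any correction. Finally, replace each negative vertex by the other three vertices of an edge through it, again choosing unused vertices outside $\Phi$.
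\end{proof}

\begin{proposition}\label{p:omni}
Let $Z,\Phi\subseteq W$ with $|Z|\log^2n+|\Phi|=o(n)$. There is a set $A\subseteq W\setminus(Z\cup\Phi)$ of size $O(|Z|\log^2n)$ such that $A\cup L$ is matchable for every null $L\subseteq Z$.
\end{proposition}

\begin{proof}
Let $\gamma_1,\gamma_2,\gamma_3$ be the classes $(1,0,0)$, $(0,1,0)$, $(0,0,1)$. We create \emph{tokens}, each with a label $(k,i)$ and the corresponding value $2^i\gamma_k$. For $z\in Z$, write $\cl(z)$ as $\gamma_1+g_z\gamma_3$ or $\gamma_2+g_z\gamma_3$ with $0\le g_z<n$. Expand $g_z$ in binary, and create one token for each resulting summand.

For each $k$, treat $i=0,1,2,\dots$ in turn. While at least two tokens labelled $(k,i)$ have not been used as inputs, make three of them (or two, if only two remain) the inputs of a \emph{gate}. Give the gate two new output tokens, labelled $(k,i)$ and $(k,i+1)$. In the end, at most one token of each label is not an input; call it \emph{final}.

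If $M$ tokens are present when a label is reached, then $\lfloor M/2\rfloor$ gates are created for it. So only $O(\log n)$ labels occur. The label $(k,i)$ has $O(|Z|/2^i)$ tokens if $k\le2$, and $O(|Z|)$ tokens if $k=3$.

By Lemma~\ref{l:class}, we can give each token $t$ labelled $(k,i)$ two sets $t^+$ and $t^-$, of classes $2^i\gamma_k$ and $-2^i\gamma_k$. These have size $O(2^i)$ if $k\le2$, and $O(1)$ if $k=3$. Choose all of them disjoint from each other and from $Z\cup\Phi$, and let $K$ be their union. For a set $J$ of tokens, write $J^\pm=\bigcup_{t\in J}t^\pm$. Let $\mathcal F$ consist of the following null sets:
\begin{enumerate}[\upshape(i)]
\item $t^+\cup t^-$, for each token $t$;
\item $\{z\}\cup J^-$, where $z\in Z$ and $J$ is the set of tokens created for $z$;
\item $I^+\cup J^-$, where $I$ is a nonempty set of inputs of a gate and $J$ is the set of its outputs that represents $|I|$ in binary;
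\item $J^+$, where $J$ consists of two final tokens labelled $(1,i)$ and $(2,i)$ with $i\ge1$;
\item $J^+$, where $J$ is a set of final tokens with $k=3$ that represents in binary one of the integers $n,2n,\dots,|Z|n$.
\end{enumerate}
The total size of these sets is $O(|Z|\log n)$.

We claim that $K\cup L$ is a disjoint union of members of $\mathcal F$ whenever $L\subseteq Z$ is null. For each $z\in L$, take the set (ii) and call its tokens \emph{active}. Visit the gates in order of creation. At each gate with an active input, take the set (iii) in which $I$ is the set of active inputs, and make the tokens of $J$ active. At the end, the active final tokens represent in binary the numbers of vertices of $L$ on the two sides, and the integer $\sum_{z\in L}g_z$. The first two numbers are equal and even, and the third is a multiple of $n$. The sets $t^+$ of these tokens can therefore be covered using (iv) and (v). Finally, take (i) for each inactive token. This proves the claim.

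Apply Lemma~\ref{l:absorber} to each $S\in\mathcal F$ in turn, obtaining sets $A_S$ that are disjoint from each other and from $Z\cup K\cup\Phi$. Then $A=K\cup\bigcup_SA_S$ has the required properties.
\end{proof}

To cover most of the vertices we use a published result. It is the case of a constant weight function, with $r=4$ and $\delta=1/2$, in the cited theorem.

\begin{theorem}[{\citealp[Theorem 1.2]{EGJ}}]\label{t:nibble}
Let $\varepsilon=1/1600$ and let $\Delta$ be sufficiently large. Suppose that a $4$-uniform hypergraph has $E$ edges, where $\Delta^{3/2}\le E\le\exp(\Delta^{\varepsilon^2})$. Suppose also that each vertex lies in at most $\Delta$ edges, and each pair of vertices in at most $\Delta^{1/2}$ edges. Then there are at least $(1-\Delta^{-\varepsilon})E/\Delta$ pairwise disjoint edges.
\end{theorem}

\begin{theorem}\label{t:matching}
For all sufficiently large odd $n$, every null set $U\subseteq W$ with $|W\setminus U|\le n^{2/3}$ is matchable.
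\end{theorem}

\begin{proof}
For each $v\in U$, choose greedily $\Omega(n)$ edges within $U$ that contain $v$ and are otherwise disjoint. Form $Z\subseteq U$ by including each vertex independently with probability $n^{-\varepsilon/4}$. By Chernoff's inequality, we can fix an outcome such that $|Z|=O(n^{1-\varepsilon/4})$ and, for every $v$, there are $\Omega(n^{1-3\varepsilon/4})$ chosen edges whose other three vertices lie in $Z$. Enlarge $Z$ within $U$ until its two sides have equal size. Take $A$ from Proposition~\ref{p:omni} with $\Phi=W\setminus U$. The set $A$ is matchable, so $U'=U\setminus(Z\cup A)$ has two sides of equal size, and $|W\setminus U'|=o(n)$.

We next make the degrees within $U'$ nearly equal, by a form of the regularity boosting of \citet{GKLO}. Let $\rho:U'\to\mathbb R$ have equal sums on the two sides, and let $\bar\rho$ be its mean. Put $\phi=(\rho-\frac34\bar\rho)/N$, so that $\bar\phi=\bar\rho/(4N)$. Give each edge $e\subseteq U'$ the weight $\sum_{u\in e}\phi(u)$. Only $o(n)$ edges through a vertex $v\in U'$ leave $U'$. By the edge counts in Section~\ref{s:hyper}, the total weight at $v$ is therefore
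\[
 N\phi(v)+3N\bar\phi+o(n\max|\phi|)=\rho(v)+o(\max|\rho|).
\]
The error again has equal sums on the two sides, since each edge has two vertices on each side. We may thus correct the error in the same way, and iterate. The resulting series converges to edge weights of size $O(\max|\rho|/n)$ whose total at each $v$ is exactly $\rho(v)$.

Apply this with $\rho(v)=N-\deg_{U'}(v)=o(n)$, and add $1$ to each weight. The weights are now $1+o(1)$, with total $N$ at each vertex. Retain each edge independently with probability half its weight. With high probability, all degrees are within $n^{2/3}$ of $N/2$. Theorem~\ref{t:nibble}, with $\Delta=N/2+n^{2/3}$, then gives disjoint edges covering all but $O(n^{1-\varepsilon})$ vertices of $U'$.

Cover these remaining vertices one at a time, by edges whose other three vertices are unused vertices of $Z$. This is possible because $n^{1-\varepsilon}=o(n^{1-3\varepsilon/4})$. The unused part $L$ of $Z$ is null, since $U$, $A$ and all edges are null. So $A\cup L$ is matchable, and hence so is $U$.
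\end{proof}

\subsection{An odd number of regions}\label{s:odd}

We can now prescribe a small part of an arrangement and fill in the rest with orbits. The prescribed part has three components.

The first changes parities. Let
\[
 G=\pm\{(2,6),\,(6,-9),\,(9,-4),\,(4,-8),\,(8,5),\,(5,10),\,(10,2)\}.
\]
On these fourteen points, each of $x$ and $y$ takes the values $\pm\{2,4,5,6,8,9,10\}$. Each of $x+y$ and $x-y$ takes the values $\pm\{3,4,5,8,12,13,15\}$. Let $S_G$ be the corresponding set of seven vertices on each side. The seven displayed points have edge sum $2S_G$, so $\cl(S_G)=(7,7,0)$. The dilate $16G$ has the same properties, and uses different vertices.

The second is needed only when $3\mid n$. In $\Z_n$ put $\theta=-n/3$, $r=8^{-1}$ and $c=(n/3-1)/2$. Then $c=\theta-4r$ and $c+1=\theta+4r$. Let
\[
 H=\pm\{(3r,\,r+\theta),\ (r,\,r-\theta),\ (r+\theta,\,-r),\ (r-\theta,\,-3r)\}.
\]
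On $H$, each of $x$ and $y$ takes the values $\pm\{r,3r,r+\theta,r-\theta\}$. Each of $x+y$ and $x-y$ takes the values $\pm\{\theta,2r+\theta,2r-\theta\}$. The remaining sums are $\pm(c+1)$, and the remaining differences are $\pm c$. Put
\[
 S_H=\{X_r,\,X_{3r},\,X_{r+\theta},\,X_{r-\theta},\,Y_\theta,\,Y_{2r+\theta},\,Y_{2r-\theta},\,Y_{c+1}\}.
\]
Multiplying the indices by $8$ shows that, for large $n$, these vertices and $Y_c$ are distinct. Each of their indices $u$ has $\|24u\|\le12$ without being $0$ or a solution of $24u\in[-12,12]$ in the integers, so $\|u\|\ge n/25$. The four displayed points have edge sum $2S_H+Y_c-Y_{c+1}$. Since $(c+1)^2-c^2=n/3=2\theta$, we obtain $\cl(S_H)=(4,4,\theta)$.

The third component allows us to adjust $\inv(\pi)$.

\begin{lemma}\label{l:tune}
For each $j\ge1$ there are an integer $M=O(j)$ and a set $P\subseteq\Z^2\cap[-6M,6M]^2$, on which each of $x$, $y$, $x+y$, $x-y$ is injective, with the following property. Suppose that the graph of a permutation meets a translate of this box in exactly the corresponding translate of $P$. Then $\inv$ can be changed by any even integer of absolute value at most $2j^2$, without changing the multisets of integer values of $x+y$ and $x-y$.
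\end{lemma}

\begin{proof}
Let $I_k$ be the set of integers in $(kM,(k+1)M]$, and let $\mathcal O(a,b)$ be the $R$-orbit of $(a,b)$ in $\Z^2$. The set $P$ consists of $j$ \emph{probes} and $4j$ orbits. One probe lies in $I_0\times I_2$, and the others lie in $I_0\times I_4$. For each $k\in\{3,5\}$ and each sign, we take $j$ orbits $\mathcal O(a,\pm b)$ with $a\in I_1$ and $b\in I_k$. Choose the probes and orbits one at a time. At each step the injectivity conditions exclude $O(jM)$ of the $M^2$ choices, so a large constant multiple of $j$ will serve as $M$.

Replacing $\mathcal O(a,b)$ by $\mathcal O(a,-b)$ preserves the values of all four forms, and amounts to two transpositions. The first increases $\inv$ by one plus twice the number of points in the rectangle $|x|<a$, $|y|<b$. The second decreases it by one plus twice the number of points in the rectangle $|x|<b$, $|y|<a$. Every other orbit meets these two rectangles equally, so only the probes contribute. The net change is $2$ if $b\in I_3$, and $2j$ if $b\in I_5$. The opposite replacement has the opposite effect. Each of the changes $\pm2$ and $\pm2j$ is thus available $j$ times, independently.
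\end{proof}

\begin{theorem}\label{t:odd}
For every sufficiently large odd $n$, we have $D(n)=\lfloor(n-1)(2n-1)/12\rfloor$.
\end{theorem}

\begin{proof}
Represent residues in $[-N,N]$. Take $j=\lceil3\sqrt n\,\rceil$ in Lemma~\ref{l:tune}, and translate $P$ and its box by $(20M,60M)$. The forms $x$, $y$, $y-x$, $x+y$ now take their values on $P$ in the intervals
\[
 [14M,26M],\quad[54M,66M],\quad[28M,52M],\quad[68M,92M].
\]
As $M=O(\sqrt n)$, the edges $e(p)$ with $p\in P$ are disjoint, and they avoid the vertices belonging to $G$, $16G$ and $H$. For each $a\in[14M,26M]$ such that $X_a$ is not yet covered, choose greedily a further disjoint edge $e(a,b)$ with $66M<b\le N$, also avoiding those vertices.

Remove from $W$ all these edges and the set $S_G$. If $N$ is even, remove $S_{16G}$ as well, and if $3\mid n$, remove $S_H$. The remaining set $U$ has the same even number of vertices on each side. The third coordinate of $\cl(W)$ is
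\[
 -\sum_{a=1}^Na^2=-\frac{n(n^2-1)}{24},
\]
which in $\Z_n$ is $0$ if $3\nmid n$, and $\theta$ if $3\mid n$. So $U$ is null, and Theorem~\ref{t:matching} partitions it into edges.

Let $\pi$ consist of the origin, those of $G$, $16G$ and $H$ whose vertex sets were removed, and one $R$-orbit for each edge. For the edges chosen in the first paragraph, use the orbits of the points named there. Then $\pi$ is an arrangement, and it meets the box in exactly $P$. Its sums $x+y$ cover $\Z_n$ once. So do its differences, except that if $3\mid n$ then $\pm c$ occur twice and $\pm(c+1)$ do not occur.

It follows that $F_{-\pi}$ has the constant value $n(n^2-1)/12$, as does $F_\pi$ when $3\nmid n$. When $3\mid n$, the value $F_\pi(t)$ differs from this constant by
\[
 \|t-c\|^2+\|t+c\|^2-\|t-c-1\|^2-\|t+c+1\|^2\ \ge\ 2c^2-2(c+1)^2=-\frac{2n}3 .
\]
The inequality holds because $\|u\|^2-u^2=\min_{k\in\Z}(k^2n^2-2knu)$ is concave in $u$. In both cases \eqref{e:formula} gives $d^+(\pi)+d^+(-\pi)\ge\beta_n-2/3$, and so by Proposition~\ref{p:upper},
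\begin{equation}\label{e:sum}
 d^+(\pi)+d^+(-\pi)=\lfloor\beta_n\rfloor .
\end{equation}

It remains to balance the two terms. Replacing $G$ by its image under $(x,y)\mapsto(x,-y)$ preserves everything established so far, and multiplies $\pi$ by seven transpositions. By \eqref{e:sign}, we may therefore assume that $d^+(\pi)\equiv\lfloor\beta_n/2\rfloor\pmod2$. After deleting at most $36$ points, $\pi$ is $R$-invariant. So $|T(\pi)-T(-\pi)|\le36\binom{n-1}2$, whence $|d^+(\pi)-d^+(-\pi)|\le18n$. Thus $\lfloor\beta_n/2\rfloor-d^+(\pi)$ is an even integer of absolute value at most $10n\le2j^2$.

Use Lemma~\ref{l:tune} to change $\inv(\pi)$ by this integer. The functions $F_\pi$ and $F_{-\pi}$ are unaffected, so \eqref{e:sum} still holds. By \eqref{e:window} and \eqref{e:formula}, $d^+(\pi)$ changes by the same amount as $\inv(\pi)$. We obtain $d^+(\pi)=\lfloor\beta_n/2\rfloor\le d^+(-\pi)$, which meets the bound in Proposition~\ref{p:upper}.
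\end{proof}

\section{Implementation}\label{s:implementation}

Theorem~\ref{t:formula} leads to a computation in three steps:
\begin{enumerate}
\item tabulate $F_\pi$ and $F_{-\pi}$, by evaluating two values of each and then applying \eqref{e:second};
\item count the inverted pairs of $\pi$, and obtain $T(\pi)$ from \eqref{e:window};
\item return the smaller of $(T(\pi)+\min F_\pi)/n$ and $(\binom n3-T(\pi)+\min F_{-\pi})/n$.
\end{enumerate}
We measure time on a random access machine with words of $\Theta(\log n)$ bits. Steps 1 and 3 take time $O(n)$, and they also identify an optimal frame and a shortest lift. Step 2 takes time $O(n\log n)$ by merge sort, or $O(n\sqrt{\log n})$ by the algorithm of \citet{CP}. This step cannot be avoided.

\begin{corollary}\label{c:complexity}
Computing $d(\pi)$ and counting the inverted pairs of a permutation are reducible to each other in linear time.
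\end{corollary}

\begin{proof}
One reduction has just been described. For the other, extend a permutation of $k$ elements by fixed points to an arrangement $\pi$ of size $n=4k$. If $|c|\le k$, then $F_\pi(c)=F_\pi(0)+nc^2$. If $\|c\|>k$, then the added points give $F_\pi(c)\ge3k^3\ge F_\pi(0)$. So $F_\pi$ is minimal at $0$, and $d^+(\pi)=\inv(\pi)$ by \eqref{e:window} and \eqref{e:formula}. The same equations give
\[
 d^+(-\pi)\ge\frac{(n-1)(n-2)}6-\inv(\pi)\ge k^2-\inv(\pi)\ge\inv(\pi).
\]
Hence $d(\pi)=\inv(\pi)$.
\end{proof}

\section{Discussion}

We have shown that the two-region distance splits into a count of reversed triples, which does not depend on the rotation, and a least-squares term, which selects the rotation. This separation describes all shortest lifts and removes the need to compute a length in each frame. It also shows that allowing a genome to be turned over lowers the diameter from about $n^2/4$ to about $n^2/6$.

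Theorem~\ref{t:matching} has a consequence in design theory. The whole set $W$ is null when $n\equiv1$ or $5\pmod{12}$. For all sufficiently large such $n$, the set $\Z_n\setminus\{0\}$ can therefore be partitioned into sets $\{\pm a,\pm b\}$ so that the sets $\{\pm(a+b),\pm(a-b)\}$ also partition it. These are the partitionable sets studied by \citet{CCFW} in connection with $\Z$-cyclic patterned starter whist tournaments.

One question is left open. We have not made the threshold in Theorem~\ref{t:odd} explicit, and the value that the proof would give is very large. The odd $n$ with $D(n)<\lfloor(n-1)(2n-1)/12\rfloor$ form a finite set, which contains $11$ and contains no $n$ for which $-1$ is a square modulo $n$. We have not determined this set.

\end{document}
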